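\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{M_1^{(r)}}
\newcommand{\csat}{\mathrm{sat}_\circlearrowright}
\newcommand{\cex}{\mathrm{ex}_\circlearrowright}

\title{Saturation for Two Disjoint Edges in Convex Geometric Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Neill and Spiro found the saturation number of two geometrically disjoint edges in $r$-uniform convex geometric hypergraphs, asymptotically for all $r$ and exactly for $r\le 3$. We give a short, self-contained proof of their theorem by reducing it to Katona's lemma on intersecting arcs of a circle. The same argument gives the exact value for all $n\ge 2r\ge 4$ and shows that the minimizer is unique for $n>2r\ge 6$. This confirms a conjecture of O'Neill and Spiro.
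\end{abstract}

\section{Introduction}

Let $\Om_n=\{v_0,\ldots,v_{n-1}\}$ be a set of points on a circle, listed clockwise. An $r$-uniform \textit{convex geometric hypergraph}, or \textit{$r$-cgh}, is a family $H$ of $r$-subsets of $\Om_n$, called edges. Two $r$-cgh's on $\Om_n$ are isomorphic if a cyclic shift of the indices takes one to the other. An \textit{arc} is a nonempty proper subset of $\Om_n$ made up of consecutive points, so the complement of an arc is again an arc.

Extremal questions about points in convex position go back to Hopf and Pannwitz~\cite{HP}, and those for triangles were studied by Frankl, Holmsen and Kupavskii~\cite{FHK} and by F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite{FMOV}, among others. Saturation questions go back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}. The two subjects were brought together for cgh's by O'Neill and Spiro~\cite{OS}, whose notation we keep.

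Two $r$-sets \textit{form an $\M$} if their convex hulls are disjoint, that is, if one lies in an arc and the other lies in the complementary arc. An $r$-cgh is \textit{$\M$-free} if no two of its edges form an $\M$, and \textit{$\M$-saturated} if it is maximal under inclusion with this property. We write $\csat(n,\M)$ and $\cex(n,\M)$ for the smallest and largest sizes of an $\M$-saturated $r$-cgh on $\Om_n$.

The main theorem of O'Neill and Spiro \cite[Theorem~1.1]{OS} concerns the construction
\begin{equation}\label{eq:const}
H_n^{(r)}=\Big\{e\in\binom{\Om_n}{r}: e \text{ meets every arc of size $r$ that contains } v_0\Big\}.
\end{equation}
In their equivalent description, $e$ is an edge if $v_0\in e$, or if $v_i,v_j\in e$ for some $1\le i<j\le n-1$ with $j-i\ge n-r$. They proved that $\csat(n,\M)\sim\binom{n}{r-1}$ for all $r\ge2$, that all $M_1^{(2)}$-saturated $2$-cgh's have $n$ edges, and that $\csat(n,M_1^{(3)})=\binom{n-1}{2}+3n-11$ for $n\ge6$, with $H_n^{(3)}$ the only minimizer when $n>6$. They also conjectured \cite[Conjecture~1]{OS} that $H_n^{(r)}$ is the only minimizer for every $r\ge3$ once $n$ is large. We prove the theorem and the conjecture together.

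\begin{thm}\label{thm:main}
Let $r\ge2$ and $n\ge 2r$. Then
\[\csat(n,\M)=|H_n^{(r)}|=\binom{n-1}{r-1}+\sum_{k=1}^{r-1}k\binom{n-k-2}{r-2}.\]
If $r=2$ or $n=2r$, then all $\M$-saturated $r$-cgh's on $\Om_n$ have this size. Otherwise $H_n^{(r)}$ is the only one of this size, up to isomorphism.
\end{thm}

For fixed $r$ the sum is $O(n^{r-2})$, so the right side is asymptotic to $\binom{n}{r-1}$. The right side equals $n$ when $r=2$, and it equals $\binom{n-1}{2}+(n-3)+2(n-4)=\binom{n-1}{2}+3n-11$ when $r=3$. Thus every assertion of \cite[Theorem~1.1]{OS} follows.\footnote{The assertion for $r=2$ presupposes $n\ge3$, and for $n=3$ the only saturated graph is the triangle.} The case $r=2$ is also a well-known fact about maximal convex thrackles; see~\cite{FJVW}.

The only earlier proof we know for $r\ge3$ is the one in \cite{OS}. It shows that a saturated cgh consists of the $r$-sets meeting certain arcs cut off by an odd star polygon, and then optimizes the polygon through a sequence of local moves. We take from \cite{OS} the idea of describing the edges as the sets that meet a family of arcs. Our family, however, contains one arc from \emph{every} complementary pair. Such a family comes directly from maximality, and the number of edges is an affine function of the numbers of its arcs of each size. Katona's circle lemma~\cite{Katona} bounds these numbers one at a time, so neither the polygon nor the local moves are needed.

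\subsection*{Organization and Notation}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, including the form of Katona's lemma that we use. In Section~\ref{sec:remarks} we read off $\cex(n,\M)$ from the same computation. Indices of vertices are taken modulo $n$, and $A^c$ denotes $\Om_n\setminus A$. From now on $r\ge2$ and $n\ge2r$ are fixed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \textit{selection} is a family $\cA$ of pairwise intersecting arcs, each of size at least $r$, that contains $A$ or $A^c$ for every arc $A$. It then contains exactly one of the two. It is also \textit{closed upwards}: if an arc $B$ contains some $A\in\cA$, then $B^c$ misses $A$, and so $B\in\cA$. Put
\[H(\cA)=\Big\{e\in\binom{\Om_n}{r}: e\cap A\ne\emptyset\text{ for all }A\in\cA\Big\}.\]
The following description takes the place of \cite[Theorem~3.2]{OS}.

\begin{thm}\label{thm:structure}
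An $r$-cgh $H$ on $\Om_n$ is $\M$-saturated if and only if $H=H(\cA)$ for some selection $\cA$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:structure}}
Let $\cA$ be a selection. If $e\subseteq A$ and $e'\subseteq A^c$ for an arc $A$, then one of $e,e'$ misses a member of $\cA$. Hence $H(\cA)$ is $\M$-free. Now take an $r$-set $e\notin H(\cA)$, and let $A$ be a smallest member of $\cA$ that misses $e$. As in \cite[Lemma~3.3]{OS}, choose an $r$-set $h\subseteq A$ containing both ends of $A$. An arc that misses both ends is either properly contained in $A$ or disjoint from $A$, and in neither case can it belong to $\cA$. So $h\in H(\cA)$, and $e,h$ form an $\M$. Thus $H(\cA)$ is saturated.

Conversely, let $H$ be saturated. The arcs that contain an edge of $H$ have size at least $r$, and they intersect pairwise because $H$ is $\M$-free. Extend them to a maximal family $\cA$ of pairwise intersecting arcs of size at least $r$. Consider complementary arcs $A,A^c$; since $n\ge2r$, we may assume $|A|\ge r$. If $A\notin\cA$, then by maximality $A^c$ contains a member of $\cA$. Then $A^c$ has size at least $r$ and meets every member of $\cA$, so $A^c\in\cA$. Thus $\cA$ is a selection. No edge of $H$ misses an arc $A\in\cA$, since that would put $A^c$ in $\cA$ as well. So $H\subseteq H(\cA)$, and equality holds because $H$ is saturated and $H(\cA)$ is $\M$-free. \qed

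\subsection{Optimizing Theorem~\ref{thm:structure}}
Given a selection $\cA$, let $a_k$ be the number of its arcs of size $k$. There are $n$ arcs of each size, so
\begin{equation}\label{eq:sym}
a_k+a_{n-k}=n\qquad(1\le k\le n-1).
\end{equation}
The \textit{gaps} of an $r$-set $e$ are the maximal arcs that miss $e$. An arc is a gap of $e$ exactly when $e$ avoids the arc and contains the vertex next to it on each side. Therefore an arc of size $k\le n-r$ is a gap of exactly
\[w_k:=\binom{n-k-2}{r-2}\]
$r$-sets, and a larger arc is a gap of none.

We count each non-edge by a unique gap. This is the device behind the classical count of cyclic triples in a tournament~\cite{KB}, and behind counts of the polygons that contain a given point (see~\cite{PWW}). A close relative appears in \cite{FMOV}, where each chord is oriented according to the side on which its triangles lie and the tournament count is applied.

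\begin{lemma}\label{lem:count}
Every selection $\cA$ satisfies $\displaystyle |H(\cA)|=\binom nr-\sum_{k=r}^{n-r}a_kw_k$.
\end{lemma}

\begin{proof}
Since $\cA$ is closed upwards, an $r$-set is a non-edge if and only if one of its gaps lies in $\cA$. Its gaps are pairwise disjoint, so at most one of them lies in $\cA$. Hence the sum counts each non-edge exactly once, and counts no edge.
\end{proof}

The next statement is Katona's lemma~\cite{Katona}, with its well-known equality case, specialized to selections.

\begin{lemma}\label{lem:katona}
If $\cA$ is a selection and $1\le k<n/2$, then $a_k\le k$. If $a_k=k$, then the members of $\cA$ of size $k$ are the $k$ arcs of this size through some vertex.
\end{lemma}

\begin{proof}
We may assume $a_k>0$. Let $S_j=\{i\in\mathbb Z_n:\{v_i,\ldots,v_{i+j-1}\}\in\cA\}$, so that $|S_j|=a_j$. Upward closure gives $S_{j+1}\supseteq S_j\cup(S_j-1)$ for $1\le j\le n-2$. Together with \eqref{eq:sym}, this yields
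\[\emptyset\ne S_k\subseteq S_{k+1}\subseteq\cdots\subseteq S_{n-k}\ne\mathbb Z_n.\]
At each of these $n-2k$ steps, the set gains the element just before each of its maximal runs of cyclically consecutive elements. In particular it gains at least one element, so
\[n-2a_k=a_{n-k}-a_k\ge n-2k.\]
Thus $a_k\le k$. If equality holds, then the first step adds only one element, so $S_k$ is a single run $\{i-k+1,\ldots,i\}$. The corresponding arcs are those through $v_i$.
\end{proof}

It remains to compare an arbitrary selection with the one behind $H_n^{(r)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA^*$ consist of the arcs of size at least $r$ through $v_0$, together with all arcs of size greater than $n-r$. Arcs of the second kind meet every set of size at least $r$, so the members of $\cA^*$ intersect pairwise. If $A$ is an arc through $v_0$, then $|A|\ge r$ or $|A^c|>n-r$. Hence $\cA^*$ is a selection. Each arc of the first kind contains an arc of size $r$ through $v_0$, so $H(\cA^*)=H_n^{(r)}$, and this cgh is saturated by Theorem~\ref{thm:structure}.

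An $r$-set avoiding $v_0$ belongs to $H_n^{(r)}$ exactly when its gap containing $v_0$ has size less than $r$. As $v_0$ lies in $k$ arcs of size $k$, we get $|H_n^{(r)}|=\binom{n-1}{r-1}+\sum_{k=1}^{r-1}kw_k$, which is the stated value.

Now let $H$ be any saturated $r$-cgh, and write $H=H(\cA)$ by Theorem~\ref{thm:structure}. For $r\le k\le n-r$, the selection $\cA^*$ has exactly $k$ arcs of size $k$. Applying Lemma~\ref{lem:count} to both $\cA$ and $\cA^*$ gives
\begin{equation}\label{eq:diff}
|H|-|H_n^{(r)}|=\sum_{k=r}^{n-r}(k-a_k)w_k=\sum_{r\le k<n/2}(k-a_k)(w_k-w_{n-k}).
\end{equation}
The second equality holds because, by \eqref{eq:sym}, the quantity $k-a_k$ changes sign when $k$ is replaced by $n-k$ and vanishes when $k=n/2$. In the last sum, $k-a_k\ge0$ by Lemma~\ref{lem:katona}, and $w_k\ge w_{n-k}$ since $w_k$ is nonincreasing in $k$. Therefore $|H|\ge|H_n^{(r)}|$.

If $r=2$ then every $w_k$ equals $1$, and if $n=2r$ then the last sum is empty. In both cases $|H|=|H_n^{(r)}|$.

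Finally, suppose that $r\ge3$, $n>2r$ and $|H|=|H_n^{(r)}|$. Then $w_r\ge\binom{r-1}{r-2}>1=w_{n-r}$, so \eqref{eq:diff} forces $a_r=r$. By Lemma~\ref{lem:katona}, after a cyclic shift $\cA$ contains every arc of size $r$ through $v_0$. Now \eqref{eq:const} gives $H\subseteq H_n^{(r)}$, and so $H=H_n^{(r)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Identity \eqref{eq:diff} applies to every saturated cgh, so it also finds the largest size. F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite{FMOV} determined $\cex(n,M_1^{(3)})$ and raised the question for general $r$.

\begin{cor}
For $r\ge2$ and $n\ge2r$,
\[\cex(n,\M)=\binom nr-\frac n2\left[\binom{\lfloor n/2\rfloor-1}{r-1}+\binom{\lceil n/2\rceil-2}{r-1}\right].\]
\end{cor}

\begin{proof}
The arcs of size greater than $n/2$, together with the arcs of size $n/2$ through $v_0$ when $n$ is even, form a selection $\cA$. It has $a_k=0$ for all $k<n/2$, so it maximizes \eqref{eq:diff}. By Lemma~\ref{lem:count}, the number of non-edges of $H(\cA)$ is
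\[n\sum_{n/2<k\le n-r}w_k=n\binom{\lceil n/2\rceil-2}{r-1},\]
plus $\frac n2\binom{n/2-2}{r-2}$ when $n$ is even. Pascal's rule gives the stated form.
\end{proof}

Our proof depends on the fact that two edges form an $\M$ exactly when a pair of complementary arcs separates them. It does not address the seven other $3$-cgh's with two edges, which are treated by separate arguments in \cite[Theorem~1.2]{OS}.

\end{document}
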